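\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Degenerate generalized $q$-boson algebras]{Integrable modules over degenerate generalized $q$-boson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\hI}{\hat{\mathcal{I}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
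\newcommand{\Vect}{\mathcal{V}\mathit{ec}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\begin{abstract}
We show that the integrable modules over an arbitrary generalized $q$-boson algebra are the discrete modules over a filtered deformation of its algebra of constants. This extends a theorem of A.~Masuoka to all pre-Nichols algebras and all skew pairings, in any rank. We find the simple objects and the global dimension. In symmetric diagonal type and characteristic zero, we decide when the deformation leaves the category of weight modules unchanged.
\end{abstract}

\maketitle
\setcounter{section}{-1}

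\section{Introduction}

What separates a pre-Nichols algebra from a Nichols algebra is the presence of non-scalar \emph{constants}, that is, elements killed by all skew derivations. The purpose of this paper is to show that the constants govern the integrable modules over every generalized $q$-boson algebra.

Kashiwara \cite{K} attached a $q$-boson algebra to a symmetrizable Kac--Moody algebra and a generic parameter $q$. He stated that its integrable modules are direct sums of copies of $U_q^-$, and Nakashima \cite{N} proved this. Masuoka \cite{M} defined an algebra $\cB=R\#S$ for any pre-Nichols algebras $R,S$ of Yetter--Drinfeld modules $V,W$ and any compatible form $\tau_1:V\ot W\to k$. His main result \cite[Theorem 3.13]{M} is an equivalence $\cO(\cB)\approx\Vect$ between integrable modules and vector spaces, under the hypotheses
\begin{equation}\tag{H}\label{H}
\dim V,\ \dim W<\infty,\qquad \tau_1\text{ is non-degenerate},\qquad R,S\text{ are Nichols}.
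\end{equation}
He treated Borcherds--Cartan matrices of infinite size separately \cite[Theorem 4.4]{M}. The later general results known to us also concern non-degenerate pairings. Fang \cite{F} derived the Kashiwara--Nakashima theorem from the structure of braided Hopf modules. Savage and Yacobi \cite{SY} and Rosso and Savage \cite{RS} proved Stone--von Neumann theorems for Heisenberg doubles of dual pairs; see also Laugwitz \cite{La}. At roots of unity, where the pairing degenerates, particular algebras have been studied by splitting an Azumaya algebra. See Gros and Le Stum \cite{GL} for the quantum Weyl algebra, and Backelin and Kremnizer \cite{BK} for quantum differential operators. That method requires a large center.

We assume none of the conditions in (\ref{H}). In infinite rank we use a notion of integrability (Definition \ref{def:int}) that includes both of those in \cite{M}. For simplicity, suppose in this introduction that $V,W$ are finite-dimensional. The constants form subalgebras $R'\subset R$ and $S'\subset S$, and $\cB'=R'\ot S'$ is a subalgebra of $\cB$ in which the two factors commute up to the braiding. We construct an idempotent $\gamma$ in the completion $\hB$ and put $\cZ=\gamma\hB\gamma$. Our main result, Theorem \ref{thm:main}, is
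\[
\cO(\cB)\approx\cO(\cZ),\qquad \gr\cZ\simeq\cB'.
\]
Under (\ref{H}) one has $\cB'=k$, and this is Masuoka's theorem. In general the simple integrable modules correspond to the simple $R'$-modules. A K\"unneth formula for extension groups gives
\[
\gldim\cO(\cB)=\gldim R'+\gldim S';
\]
see Theorem \ref{thm:ext}. We deduce that each condition in (\ref{H}), finite-dimensionality included, is necessary for Masuoka's conclusion (Corollary \ref{cor:converse}).

One would like to replace $\cZ$ by $\cB'$ itself. This is impossible in general, even in rank two with $\tau_1$ non-degenerate (Proposition \ref{prop:counter}). For data of symmetric diagonal type in characteristic zero we find the exact condition: the replacement is possible for weight modules if and only if the constants are braided central (Theorem \ref{thm:diag}). Braided centrality is sufficient for all diagonal data. So the answer is explicit for Kashiwara's algebras of finite type at odd roots of unity, and for Angiono's distinguished pre-Nichols algebras (Corollary \ref{cor:roots}). We also give defining relations of $\cZ$ when $R,S$ are Nichols and the radicals of $\tau_1$ have complements (Proposition \ref{prop:split}).

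Several of our tools are borrowed. The passage to Hopf modules follows \cite{F}, and we use the module categories and smash products of Doi \cite{D} and Koppinen \cite{Ko}. The freeness arguments of Section 2 are those of Milnor and Moore \cite{MM}; for algebras of constants compare Kharchenko \cite{Kh}. The cases $R'=k$ and $S'=k$ of our theorem are braided, connected analogues of theorems of Takeuchi \cite{T} and Schneider \cite{Sc}. The new case is the one with constants on both sides. The algebra $\cZ$ is an analogue of a Mickelsson algebra; see \cite{KO}.

Sections 1 and 2 contain the preparations, Section 3 the general results, and Section 4 the results in diagonal type.

\section{Preliminaries on generalized $q$-boson algebras}

The ground field $k$ is arbitrary unless stated otherwise. For a graded space $X=\bigoplus_{n\ge0}X(n)$ we write $X^+$, $X_{<n}$, $X_{\le n}$ for the sums of the components of degree $>0$, $<n$, $\le n$.

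\subsection{}
We use the data of \cite[Section 2.2]{M}. Let $J,K$ be Hopf algebras with bijective antipode $\cS$, and let $\tau_0:J\ot K\to k$ be a skew pairing. Let $V\in{}^J_J\mathcal{YD}$ and $W\in{}^K_K\mathcal{YD}$, with actions $\rightharpoonup$ and coactions $v\mapsto v_J\ot v_V$, $w\mapsto w_K\ot w_W$. Let $\tau_1:V\ot W\to k$ satisfy
\[
\tau_1(a\rightharpoonup v,w)=\tau_0(a,w_K)\tau_1(v,w_W),\quad
\tau_1(v,x\rightharpoonup w)=\tau_0(v_J,\cS(x))\tau_1(v_V,w).
\]
Let $R,S$ be pre-Nichols algebras of $V,W$. Thus they are connected graded braided Hopf algebras generated by $R(1)=V$ and $S(1)=W$. Nothing else is assumed.

Let $\cA=RJ$ and $\cH=SK=KS$ be the bosonizations. We write $r_{(1)}\ot r_{(2)}$ for the braided coproduct of $r\in R$. Its coproduct in $\cA$ is
\[
r_1\ot r_2=r_{(1)}r_{(2)J}\ot r_{(2)R}\in\cA\ot R .
\]
For $r\in R(n)$ the components of bidegrees $(n,0)$ and $(0,n)$ are $r\ot1$ and $r_J\ot r_R$. The same notation applies to $S$.

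By \cite[Proposition 2.1, Corollary 2.4]{M}, $\tau_0$ and $\tau_1$ extend uniquely to a skew pairing $\tau:\cA\ot\cH\to k$ for which different degrees are orthogonal. Thus
\[
\tau(\alpha\beta,\xi)=\tau(\alpha,\xi_1)\tau(\beta,\xi_2),\qquad
\tau(\alpha,\xi\eta)=\tau(\alpha_1,\eta)\tau(\alpha_2,\xi).
\]
By \cite[Proposition 2.6]{M}, $\tau$ is non-degenerate on $R\ot S$ if and only if $\tau_1$ is non-degenerate and $R,S$ are Nichols. The formulas
\[
\xi\triangleright r=\tau(r_1,\xi)r_2,\qquad s\triangleleft\alpha=\tau(\alpha,s_1)s_2
\]
define a left action of $\cH$ on $R$ and a right action of $\cA$ on $S$, and
\begin{equation}\label{eq:modalg}
(ss')\triangleleft\alpha=(s\triangleleft\alpha_2)(s'\triangleleft\alpha_1).
\end{equation}
The \emph{generalized $q$-boson algebra} is $\cB=R\ot S$, with $R,S$ as subalgebras, $rs=r\ot s$, and
\begin{equation}\label{eq:cross}
sr=(s_1\triangleright r)s_2=r_2(s\triangleleft r_1);
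\end{equation}
see \cite[Proposition 3.4]{M}. It is $\mathbb Z$-graded by $\deg V=1$, $\deg W=-1$.

\subsection{}
Let $S^\diamond$ be the space of linear forms on $S$ that vanish on an ideal $\mathfrak a$ of finite codimension containing some $S(n)$. We may replace $\mathfrak a$ by $\bigoplus_m\mathfrak a\cap S(m)$. Hence $S^\diamond$ is a connected graded coalgebra, with
\[
\langle c,ss'\rangle=\langle c_1,s'\rangle\langle c_2,s\rangle .
\]
We denote its grouplike element by $1$. Put $\langle\alpha c,s\rangle=\langle c,s\triangleleft\alpha\rangle$. By (\ref{eq:modalg}) this makes $S^\diamond$ a graded left $\cA$-module with
\[
\Delta(\alpha c)=\alpha_1c_1\ot\alpha_2c_2,\qquad\varepsilon(\alpha c)=\varepsilon(\alpha)\varepsilon(c).
\]
In particular $a1=\varepsilon(a)1$ for $a\in J$, and
\[
\phi:R\to S^\diamond,\qquad\phi(r)=r1=\tau(r,-)
\]
is a graded coalgebra map. We put $L=\phi(R)$ and $I=\Ker\phi$.

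\begin{definition}\label{def:int}
A non-zero graded subcoalgebra $C\subset S^\diamond$ is \emph{admissible} if $\cA C\subset C$. A left $\cB$-module $M$ is \emph{$C$-integrable} if there is a linear map $\delta:M\to C\ot M$, $\delta(m)=m_C\ot m_M$, such that $sm=\langle m_C,s\rangle m_M$ for all $s\in S$. These modules form the category $\cO_C(\cB)$, or briefly $\cO_C$.
\end{definition}

The largest admissible coalgebra is $S^\diamond$. It gives the modules on which $S$ acts locally finitely and $S^+$ locally nilpotently. If $\dim W<\infty$, then $S^\diamond$ is the graded dual $S^g$. In that case we obtain the category $\cO(\cB)$ of \cite[Definition 3.11]{M}, in which every element is killed by some $S(n)$. By \emph{the finite rank case} we mean that $\dim V,\dim W<\infty$ and $C=S^g$.

The smallest admissible coalgebra is $L$. For Borcherds--Cartan data, $\cO_L$ is the category of \cite[Definition 4.2]{M}. Indeed, $L$ is then the union of the graded duals of the quotients $S_F$ of \cite[Remark 4.5]{M}, where $F$ runs over the finite sets of indices.

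\subsection{}
From now on we fix an admissible $C$. As usual for rational modules, $\delta$ is unique and is a comodule structure, and $\cO_C$ is closed under submodules, quotients and direct sums. So $\cO_C$ is a Grothendieck category. By (\ref{eq:cross}) its objects are exactly the left $R$-modules and left $C$-comodules such that
\begin{equation}\label{eq:DH}
\delta(rm)=r_1m_C\ot r_2m_M .
\end{equation}

We need three examples. For a left $C$-comodule $Y$, the induced module $\cB\ot_SY=R\ot Y$ is in $\cO_C$, with $\delta(r\ot y)=r_1y_C\ot r_2\ot y_Y$. For $Y=k$ this is the Verma module $R=\cB/\cB W$, with $\delta(r)=\phi(r_{(1)})\ot r_{(2)}$. Finally $C$ is in $\cO_C$, with $\delta=\Delta$, and $\phi:R\to C$ is a morphism.

For $M\in\cO_C$ put
\[
M_0=\{m\mid Wm=0\}=\{m\mid\delta(m)=1\ot m\}\simeq\Hom_\cB(R,M).
\]
Since $C$ is connected, $M_0\ne0$ whenever $M\neq0$. The submodule $RM_0$ lies in $\cO_L$. Transfinite induction therefore gives the following.

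\begin{lemma}\label{lem:chain}
Every $M\in\cO_C$ is the union of a continuous well-ordered chain of submodules which starts from $0$ and whose successive quotients lie in $\cO_L$.
\end{lemma}

\section{Kernels and cokernels of skew pairings}

\subsection{}
The space of \emph{constants} is the graded subspace $R'=\{r\in R\mid W\triangleright r=0\}$.

\begin{lemma}\label{lem:const}
\begin{enumerate}
\item $R'$ is a subalgebra, $R$ is a $(\cB,R')$-bimodule, and $R\ot_{R'}-$ is left adjoint to the functor $(\ )_0$ from $\cO_C$ to left $R'$-modules.
\item If $z\in R'$ and $c\in C(n)$, then $z_1c\ot z_2\in C(n)\ot R'$.
\item $I$ is the annihilator of the $R$-module $C$. It is an ideal containing $R'^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{eq:DH}),
\begin{equation}\label{eq:sing}
\delta(rm)=\phi(r_{(1)})\ot r_{(2)}m\qquad(r\in R,\ m\in M_0).
\end{equation}
Hence $R'M_0\subset M_0$. For $M=R$ we see that $R'$ is a subalgebra and that $\delta$ is right $R'$-linear. The adjunction follows from $M_0\simeq\Hom_\cB(R,M)$.

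(2) The ideal $\cH^+=KS^+$ kills $R'$. Since $WK\subset\cH^+$, we have $K\triangleright R'\subset R'$. For homogeneous $s\in S$,
\[
\langle z_1c,s\rangle z_2=\langle c,s_2\rangle\, s_1\triangleright z=\langle c,s_S\rangle\, s_K\triangleright z .
\]
This lies in $R'$, and it vanishes unless $s\in S(n)$.

(3) For $r\in I$, $x\in K$ and $s\in S$ we have $\tau(r,xs)=\tau(r_1,s)\tau(r_2,x)=\varepsilon(x)\tau(r,s)=0$. So $\tau(r,\cH)=0$, whence $S\triangleleft r=0$ and $rC=0$. Conversely, $rC=0$ gives $\phi(r)=0$. For $z\in R'$ we have $\phi(z)=(\id\ot\varepsilon)\delta(z)=\varepsilon(z)1$.
\end{proof}

Fix a graded complement $U$ of $I$ in $R$. Then $U(0)=k$, and $\phi:U\to L$ is bijective.

\begin{proposition}\label{prop:free}
For $M\in\cO_L$ the action map $U\ot M_0\to M$ is bijective, and $M\simeq L\ot M_0$ as a comodule. In particular,
\[
R=U\ot R',\qquad I=RR'^+,\qquad L=R\ot_{R'}k .
\]
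The functors $(\ )_0$ and $R\ot_{R'}-$ are quasi-inverse equivalences between $\cO_L$ and the category of left $R'$-modules.
\end{proposition}

\begin{proof}
For $u\in U(n)$ and $m\in M_0$, (\ref{eq:sing}) gives
\begin{equation}\label{eq:tri}
\delta(um)\equiv\phi(u)\ot m\pmod{L_{<n}\ot M}.
\end{equation}
This proves injectivity. Given $0\ne m\in M$, write the top component of $\delta(m)$ as $\sum_i\phi(u_i)\ot m_i$ with linearly independent $u_i\in U(n)$. The part of the coassociativity law in $L(n)\ot L\ot M$ says that $m_i\in M_0$. By (\ref{eq:tri}), $\delta(m-\sum_iu_im_i)\in L_{<n}\ot M$. Surjectivity follows by induction on $n$.

If $p:M\to M_0$ is a linear projection, then $(\id\ot p)\delta:M\to L\ot M_0$ is colinear. It is bijective by (\ref{eq:tri}). The statements on $R$ follow by taking $M=R$, since $UR'^+\subset RR'^+\subset I$.

We now know that $R\ot_{R'}M_0\to M$ is bijective. For $M=R\ot_{R'}X=U\ot X$ we have $X\subset M_0$ and $M=U\ot M_0$, so $X=M_0$.
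\end{proof}

\begin{corollary}\label{cor:simple}
The simple objects of $\cO_C$ are the modules $R\ot_{R'}X$, where $X$ is a simple $R'$-module, determined up to isomorphism.
\end{corollary}

\begin{proof}
A simple object $M$ equals $RM_0$, so it lies in $\cO_L$.
\end{proof}

\subsection{}
The subspace $R^+C=\cA^+C$ is a graded coideal and an $\cA$-submodule. Let
\[
D=C/R^+C
\]
be the quotient coalgebra, and write $c\mapsto\bar c$ for the projection.

\begin{proposition}\label{prop:cofree}
The coaction $c\mapsto c_1\ot\bar c_2$ of $D$ on $C$ commutes with the action of $\cB$. There is an isomorphism $C\simeq L\ot D$ of right $D$-comodules taking $L$ onto $L\ot1$.
\end{proposition}

\begin{proof}
The coaction commutes with $\delta=\Delta$. It sends $rc$ to $r_1c_1\ot\overline{r_2c_2}=rc_1\ot\bar c_2$, so it commutes with $R$ too.

Identify $L$ with $R/I$, which acts on $C$ by Lemma \ref{lem:const}(3). Let $E$ be a graded complement of $R^+C$ in $C$. The action map $L\ot E\to C$ is onto, by induction on the degree. For $e\in E(n)$ the coaction sends $re$ to $\phi(r)\ot\bar e$ modulo $C\ot D_{<n}$. So the action map is also injective.

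Let $p:C\to L$ be the $R$-linear projection with kernel $RE^+$. The map $c\mapsto p(c_1)\ot\bar c_2$ is $D$-colinear. It sends $re$ to $\phi(r)\ot\bar e$ modulo $L\ot D_{<n}$. It is therefore the required isomorphism.
\end{proof}

In the finite rank case the graded dual of $D$ is the subalgebra
\[
S'=\{s\in S\mid s\triangleleft V=0\}.
\]
Since $\cH^+\triangleright R'=0=S'\triangleleft\cA^+$, formula (\ref{eq:cross}) gives
\begin{equation}\label{eq:braided}
sr=\tau_0(r_J,s_K)\,r_Rs_S\qquad\text{if $r\in R'$ or $s\in S'$.}
\end{equation}

\section{Extremal projectors and integrable modules}

\subsection{}
Put $\hB=\Hom(C,R)$. For $f,g\in\hB$ and $m\in M\in\cO_C$ define
\begin{equation}\label{eq:prod}
(fg)(c)=f\bigl(g(c_1)_1c_2\bigr)\,g(c_1)_2,\qquad f\cdot m=f(m_C)m_M .
\end{equation}
By (\ref{eq:DH}), $f\cdot(g\cdot m)=(fg)\cdot m$. The action on $R\ot C$ is faithful, because $(\id\ot\varepsilon)(f\cdot(1\ot c))=f(c)$. So $\hB$ is an associative algebra, with unit $c\mapsto\varepsilon(c)1$. Sending $rs$ to $c\mapsto\langle c,s\rangle r$ respects the actions, and hence is an algebra map $\cB\to\hB$.

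For a finite-dimensional subcoalgebra $Y\subset C$, the space $Y^\perp=\{f\mid f(Y)=0\}$ is a left ideal. We take these as basic neighborhoods of $0$. Right multiplications are continuous by (\ref{eq:prod}), so $\hB$ is a topological algebra. In the finite rank case it is the completion $\prod_nR\ot S(n)$ of \cite{M}.

For a topological algebra $A$, let $\cO(A)$ be the category of \emph{discrete} left modules, those whose elements have open annihilators. We have $\cO_C=\cO(\hB)$. Indeed, objects of $\cO_C$ are discrete by (\ref{eq:prod}). Conversely, suppose $Y^\perp m=0$. Choose a basis $(y_i)$ of $Y$ and $s_i\in S$ with $\langle y_i,s_j\rangle=\delta_{ij}$. Then $f-\sum_if(y_i)s_i\in Y^\perp$, so the action on $m$ is given by $\delta(m)=\sum_iy_i\ot s_im$.

Define subspaces of $\hB$ by
\[
\cF^n=\{f\mid f(RC_{<n})=0\},\qquad \cB'[n]=\Hom(D(n),R')\subset\cF^n,
\]
\[
\cB'=\bigoplus_n\cB'[n],\qquad\hB'=\prod_n\cB'[n]=\Hom(D,R').
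\]
Clearly $\hB=\varprojlim\hB/\cF^n$.

\begin{lemma}\label{lem:filt}
\begin{enumerate}
\item $\cF^n\cF^m\subset\cF^{n+m}$.
\item $\hB'$ is a subalgebra of $\hB$, and $\cB'[n]\,\cB'[m]\subset\cB'[n+m]$.
\item The action on $R$ induces an isomorphism $\hB/\cF^1\simeq\End_{R'}(R)$ onto the algebra of right $R'$-linear endomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spaces $RC_{<n}=\cA C_{<n}$ are $\cA$-submodules, and
\[
\Delta(RC_{<n+m})\subset RC_{<m}\ot C+C\ot RC_{<n}.
\]
Now apply (\ref{eq:prod}).

(2) Let $f,g\in\hB'$. Since $R^+C$ is an $\cA$-stable coideal, $fg$ vanishes on it. Lemma \ref{lem:const}(2) shows that $fg$ has values in $R'$ and that degrees add.

(3) We have $\hB/\cF^1=\Hom(L,R)$ and $\End_{R'}(R)=\Hom(U,R)$. For $u\in U(n)$, the element $f\cdot u=f(\phi(u_{(1)}))u_{(2)}$ is $f(\phi(u))$ plus terms that involve only the restriction of $f$ to $L_{<n}$. So we can solve uniquely for $f|_L$, degree by degree.
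\end{proof}

We call $\cB'$ the \emph{algebra of constants}. In the finite rank case it is the subalgebra $R'\ot S'$ of $\cB$, with the commutation rule (\ref{eq:braided}).

\subsection{}
We say that $f\in\hB$ has degree $d$ if $f(C(n))\subset R(n+d)$ for all $n$. Degrees add under multiplication.

\begin{definition}
An \emph{extremal projector} is an idempotent $\gamma\in\hB$ of degree $0$ such that $\gamma\cdot R=R'$.
\end{definition}

Unlike the projectors of \cite{N,M}, ours are not required to satisfy $W\gamma=0$.

\begin{proposition}\label{prop:proj}
Extremal projectors exist, and any two are conjugate in $\hB$.
\end{proposition}

\begin{proof}
The recursion in Lemma \ref{lem:filt}(3) gives an element $e\in\hB$ of degree $0$ which acts on $R$ as the projection onto $R'$ along $U^+R'$. Then $h=e-e^2\in\cF^1$. Put
\[
\gamma=e+(2e-1)\sum_{n\ge1}\binom{2n-1}{n}h^n .
\]
We have $2\gamma-1=(2e-1)(1-4h)^{-1/2}$ and $(2e-1)^2=1-4h$. These identities already hold in the torsion-free ring $\varprojlim\mathbb Z[X]/(X-X^2)^n$, with $X$ in place of $e$. Hence $\gamma^2=\gamma$ in every characteristic. Since $\gamma\equiv e$ modulo $\cF^1$, it is an extremal projector.

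Let $\gamma'$ be another one, and put $u=\gamma'\gamma+(1-\gamma')(1-\gamma)$. Then $u\gamma=\gamma'u$. Modulo $\cF^1$ we have $\gamma'\gamma\equiv\gamma$ and $\gamma\gamma'\equiv\gamma'$. So $u\equiv1+\gamma-\gamma'$ and $(\gamma-\gamma')^2\equiv0$, whence $u$ is invertible.
\end{proof}

Fix an extremal projector $\gamma$, and put
\[
\cZ=\gamma\hB\gamma,\qquad \cF^n\cZ=\cZ\cap\cF^n,\qquad f^\gamma=\gamma f\gamma\quad(f\in\hB).
\]
We give $\cZ$ the topology induced from $\hB$.

\begin{theorem}\label{thm:main}
For arbitrary data $J,K,\tau_0,V,W,\tau_1,R,S$ and any admissible $C$, the following hold.
\begin{enumerate}
\item The map $b\mapsto b^\gamma$ is an isomorphism $\hB'\to\cZ$ of topological vector spaces. It induces an isomorphism of graded algebras
\[
\cB'\simeq\gr\cZ=\bigoplus_n\cF^n\cZ/\cF^{n+1}\cZ .
\]
\item The functor $M\mapsto\gamma M$ is an equivalence $\cO_C(\cB)\approx\cO(\cZ)$.
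\item For every $M\in\cO_C(\cB)$ the action map $U\ot\gamma M\to M$ is bijective.
\end{enumerate}
\end{theorem}

For the proof, define the \emph{symbol} of $f\in\cF^n$ to be
\[
\sigma_n(f)=f|_{C(n)}\in\Hom(D(n),R).
\]

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item If $f\in\cF^n$ and $c\in C(n)$, then $f^\gamma(c)=\gamma\cdot f(c)$. In particular $\sigma_n(\cF^n\cZ)=\cB'[n]$, and $\sigma_n(b^\gamma)=b$ for $b\in\cB'[n]$.
\item $\sigma_{n+m}(fg)=\sigma_n(f)\sigma_m(g)$ for $f\in\cF^n\cZ$ and $g\in\cF^m\cZ$.
\item If $f\in\cF^n\cZ$ and $\sigma_n(f)=0$, then $f\in\cF^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cF^n$, $g\in\cF^m$ and $c\in C(n+m)$. Write $c'\ot c''$ for the component of $\Delta(c)$ in $C(m)\ot C(n)$. No other component contributes to (\ref{eq:prod}), so
\begin{equation}\label{eq:symb}
(fg)(c)=f\bigl(g(c')_1c''\bigr)\,g(c')_2 .
\end{equation}

(1) We have $\gamma(1)=\gamma\cdot1=1$. For $c\in C(n)$, (\ref{eq:symb}) therefore gives $(f\gamma)(c)=f(c)$ and $(\gamma f)(c)=\gamma\cdot f(c)$.

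(2) Here $g(c')\in R'$. By Lemma \ref{lem:const}(2), the right side of (\ref{eq:symb}) depends only on $\sigma_n(f)$ and $\sigma_m(g)$. The same formula computes their product in $\cB'$.

(3) Consider the submodule $N=R\ot C_{<n}$ of the induced module $R\ot C$. Every $g\in\hB$ acts by $g\cdot(r\ot c)=g(r_1c_1)r_2\ot c_2$. Hence $f\cdot N=0$. For $r\in R$ and $c\in C(n)$ we also obtain
\[
f\cdot(r\ot c)=f(r_1c)r_2\ot1,\qquad \gamma\cdot(r\ot c)\equiv z\ot c\pmod N,
\]
where $z=\gamma\cdot r\in R'$. Since $f=f\gamma$, it follows that $f(r_1c)r_2=f(z_1c)z_2$. The right side is zero, by Lemma \ref{lem:const}(2) and $\sigma_n(f)=0$.

For $r\in R(d)$ we have $r_1\ot r_2\in r\ot1+R_{<d}J\ot R$, and $J$ preserves $C(n)$. Induction on $d$ now gives $f(rc)=0$. Thus $f$ vanishes on $RC(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:symbol}, the symbols give an algebra isomorphism $\gr\cZ\to\cB'$ whose inverse is induced by $b\mapsto b^\gamma$. Both $\hB'$ and $\cZ$ are complete for their filtrations, so $b\mapsto b^\gamma$ is bijective. It is continuous. If $f=b^\gamma$ and $b=\sum_nb_n$ with $b_n\in\cB'[n]$, then
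\[
b_n=\bigl(f-(b_0+\dots+b_{n-1})^\gamma\bigr)\big|_{C(n)} .
\]
By induction each $b_n$ depends continuously on $f$. So the inverse is continuous too.

(2) Since $\gamma(1)=1$, the projector is the identity on $M_0$. Therefore
\begin{equation}\label{eq:faithful}
\gamma M=0\ \Longrightarrow\ M=0\qquad(M\in\cO_C).
\end{equation}
For $N\in\cO(\cZ)$ let $G(N)$ be the space of left $\cZ$-linear maps $\psi:\gamma\hB\to N$ with open kernel. It is a $\hB$-module by $(f\psi)(x)=\psi(xf)$. If $\psi$ vanishes on $\gamma\hB\cap Y^\perp$, then $Y^\perp\psi=0$, because $Y^\perp$ is a left ideal. So $G(N)\in\cO_C$.

The map $\gamma G(N)\to N$, $\psi\mapsto\psi(\gamma)$, is a natural $\cZ$-linear isomorphism. Its inverse sends $n$ to $x\mapsto(x\gamma)n$. On the other hand we have a natural morphism $M\to G(\gamma M)$, sending $m$ to $x\mapsto x\cdot m$. On $\gamma M$ it is the inverse just described. So $\gamma$ kills its kernel and cokernel, and both vanish by (\ref{eq:faithful}).

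(3) If $M=R\ot_{R'}X$, then $\gamma M=R'\ot_{R'}X=M_0$. So the claim holds on $\cO_L$, by Proposition \ref{prop:free}. Both sides are exact in $M$ and commute with directed unions. Lemma \ref{lem:chain} completes the proof.
\end{proof}

\begin{remark}\label{rem:special}
If $\phi:R\to C$ is bijective, then $\cZ=k$, $U=R$ and $\gamma M=M_0$. This recovers Theorems 3.13 and 4.4 of \cite{M}. If $\phi$ is surjective, then $D=k$ and $\cZ\simeq R'$. If $\phi$ is injective, then $R'=k$, and $b\mapsto b^\gamma$ is an algebra isomorphism $\hB'\simeq\cZ$. Indeed, the symbols then show that $\cF^{n+1}\cZ$ contains no non-zero element of degree $-n$.

If $R'$ and $D$ are finite-dimensional, then $\cZ$ has dimension $\dim R'\cdot\dim D$. It is local, since $\cF^1\cZ$ is nilpotent with quotient $R'$.
\end{remark}

\subsection{}
The products $z^\gamma t^\gamma$ can be reordered explicitly in the following situation. Suppose that we are in the finite rank case, that $R,S$ are Nichols, and that the two radicals of $\tau_1$ have complements $\tilde V\subset V$, $\tilde W\subset W$ which are Yetter--Drinfeld submodules. These generate Nichols algebras $\tilde R,\tilde S$ satisfying (\ref{H}). Let $(r_p),(s_p)$ be dual homogeneous bases of $\tilde R,\tilde S$. Let $\gamma=\sum_p\cS(r_p)s_p$ be Masuoka's projector for this pair, where $\cS$ is the antipode of $\tilde R$. For $s\in S$ put $s\cdot\gamma=\sum_p(s\triangleleft\cS(r_p))s_p$, a finite sum.

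\begin{proposition}\label{prop:split}
This $\gamma$ is an extremal projector of $\hB$, and $S\cdot\gamma=S'$. The map $b\mapsto b^\gamma$ embeds $R'$ and $S'$ as subalgebras of $\cZ$. Multiplication identifies $\prod_nR'\ot S'(n)$ with $\cZ$, and for $z\in R'$, $t\in S'$,
\[
t^\gamma z^\gamma=\tau_0(z_J,t_K)\sum_p\bigl(\gamma\cdot(z_Rr_p)\bigr)^\gamma\,\bigl((s_pt_S)\cdot\gamma\bigr)^\gamma .
\]
\end{proposition}

\begin{proof}
By \cite[Proposition 3.16]{M}, $\gamma$ is an idempotent with $\tilde W\gamma=0=\gamma\tilde V$ and $\sum_pr_p\gamma s_p=1$. The radical in $W$ acts as zero on $R$, and the radical in $V$ acts as zero on $S$. Hence $\gamma\cdot R=R'$ and $S\cdot\gamma=S'$, and $\gamma$ fixes the constants on both sides.

From (\ref{eq:cross}) we get $r^\gamma=(\gamma\cdot r)\gamma$ and $s^\gamma=\gamma(s\cdot\gamma)$ for $r\in R$, $s\in S$. In particular $z^\gamma=z\gamma$ and $t^\gamma=\gamma t$, so both maps are multiplicative. The statement on $\prod_nR'\ot S'(n)$ follows from Theorem \ref{thm:main}(1). By (\ref{eq:braided}), $t^\gamma z^\gamma=\gamma tz\gamma=\tau_0(z_J,t_K)\gamma z_Rt_S\gamma$. Now insert $\sum_pr_p\gamma s_p$ between $z_R$ and $t_S$.
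\end{proof}

\subsection{}
We return to arbitrary data. Put $E^q=\Ext^q_D(k,k)$, computed in left $D$-comodules, and regard it as a trivial $R'$-module. We use the standard facts that $\gldim D=\sup\{q\mid E^q\ne0\}$ and $\gldim R'=\sup\{p\mid\Ext^p_{R'}(k,k)\ne0\}$. They hold for ungraded comodules and modules. For modules, for example, one tensors with the minimal bimodule resolution, whose terms are $R'\ot\Tor_p^{R'}(k,k)\ot R'$.

\begin{theorem}\label{thm:ext}
For every left $R'$-module $X$,
\[
\Ext^n_{\cO_C}(R\ot_{R'}X,L)\simeq\bigoplus_{p+q=n}\Ext^p_{R'}(X,E^q).
\]
Moreover, with infinite values allowed,
\[
\gldim\cO_C(\cB)=\gldim R'+\gldim D .
\]
In the finite rank case $\gldim D=\gldim S'$.
\end{theorem}

\begin{proof}
The forgetful functor from $\cO_C$ to $C$-comodules has the exact left adjoint $R\ot-$, so it preserves injectives. The derived functors of $(\ )_0$ are therefore $H^q(N)=\Ext^q_C(k,N)$. They are computed by the cobar complex, so they commute with direct sums and directed unions. The functor $(\ )_0$ has the exact left adjoint $R\ot_{R'}-$. Hence
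\begin{equation}\label{eq:RHom}
\RHom_{\cO_C}(R\ot_{R'}X,N)\simeq\RHom_{R'}\bigl(X,\mathbf R(\ )_0(N)\bigr).
\end{equation}

Let $k\to D\ot E^\bullet$ be a minimal injective resolution of left $D$-comodules. By Proposition \ref{prop:cofree}, the cotensor product $C\,\square_D-$ is an exact functor into $\cO_C$ which sends $k$ to $L$. It yields a resolution $L\to C\ot E^\bullet$ by objects that are injective as $C$-comodules. So $\mathbf R(\ )_0(L)$ is the complex $(C\ot E^\bullet)_0=1\ot E^\bullet$. Its differentials vanish by minimality, and $R'$ acts trivially because $\phi(R'^+)=0$. This proves the first formula.

Put $a=\gldim R'$ and $b=\gldim D$. Taking $X=k$ gives $\gldim\cO_C\ge a+b$. For the converse assume $a,b<\infty$. For $q>b$, the functor $H^q$ vanishes on $L$. It then vanishes on $\cO_L$ by Proposition \ref{prop:free}, and on $\cO_C$ by Lemma \ref{lem:chain}. By (\ref{eq:RHom}), $\Ext^n(M,N)=0$ for $n>a+b$, $M\in\cO_L$ and all $N$.

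Let $Q$ be the $(a+b)$-th cosyzygy of $N$. Then $\Ext^1(M,Q)=0$ for $M\in\cO_L$. Given objects $N'\subset N''$, any morphism $N'\to Q$ extends to $N''$ step by step, along a chain for $N''/N'$ as in Lemma \ref{lem:chain}. So $Q$ is injective, and $\gldim\cO_C\le a+b$.

In the finite rank case $E^q$ is the graded dual of $\Tor_q^{S'}(k,k)$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:converse}
\begin{enumerate}
\item The following are equivalent: $\cO_C\approx\Vect$; $\Ext^1_{\cO_C}(L,L)=0$; $\phi:R\to C$ is bijective.
\item In any rank, consider the category of all $\cB$-modules in which each element is killed by some $S(n)$. It is semisimple if and only if {\rm(\ref{H})} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The theorem gives $\Ext^1(L,L)=(R'^+/(R'^+)^2)^*\oplus E^1$, and $E^1$ is the space of primitives of $D$. This vanishes exactly when $R'=k=D$, that is, when $\phi$ is bijective. In that case $\cZ=k$.

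(2) Sufficiency is clear from (1). Suppose that the category is semisimple. It contains the cyclic module $\cB/\cB S(2)=R\ot(k\oplus W)$, whose degrees are bounded below. This module has finite length, and it contains a direct sum of $\dim W$ copies of $R$. So $\dim W<\infty$, and the category is $\cO_{S^g}$. By (1), $R\simeq S^g$. Hence $\dim V<\infty$ and $\tau$ is non-degenerate on $R\ot S$, which gives (\ref{H}).
\end{proof}

\section{Generalized $q$-boson algebras of diagonal type}

\subsection{}
Let $\Lambda$ be a free abelian group with basis $\alpha_1,\dots,\alpha_\theta$. Let $\chi:\Lambda\times\Lambda\to k^\times$ be a bicharacter, and put $q_{ij}=\chi(\alpha_i,\alpha_j)$. Take $J=K=k\Lambda$ and $\tau_0=\chi$. Let $V,W$ have bases $(x_i),(y_i)$, where $x_i$ and $y_i$ have comodule degree $\alpha_i$, and put
\[
\lambda\rightharpoonup x_i=\chi(\lambda,\alpha_i)x_i,\qquad
\lambda\rightharpoonup y_i=\chi(\alpha_i,\lambda)^{-1}y_i,\qquad\tau_1(x_i,y_j)=\delta_{ij}.
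\]
Let $R,S$ be any pre-Nichols algebras of $V,W$, and let $C=S^g$. Then $\cB$ is defined by the relations of $R$ and $S$ together with
\[
y_ix_j=q_{ji}x_jy_i+\delta_{ij}.
\]

We give $x_i$ the \emph{weight} $\alpha_i$ and $y_i$ the weight $-\alpha_i$. We write $|b|$ for the weight of $b$, and use Greek subscripts for weight spaces. An element of $\hB=\prod_nR\ot S(n)$ has weight $\lambda$ if all its components do. For $r\in R_\lambda$ and $s\in S_{-\mu}$, (\ref{eq:braided}) reads
\begin{equation}\label{eq:chi}
sr=\chi(\lambda,\mu)rs\qquad\text{if $r\in R'$ or $s\in S'$.}
\end{equation}
Define
\[
[r,x_i]=rx_i-\chi(\lambda,\alpha_i)x_ir,\qquad [y_i,s]=y_is-\chi(\alpha_i,\mu)sy_i .
\]
For $z\in R'_\lambda$ we have
\begin{equation}\label{eq:der}
y_j\triangleright(zx_i)=\delta_{ij}\chi(\lambda,\alpha_i)z,\qquad y_j\triangleright(x_iz)=\delta_{ij}z .
\end{equation}
Hence $[R',x_i]\subset R'$, and likewise $[y_i,S']\subset S'$. We say that the constants are \emph{braided central} if $[R',x_i]=0=[y_i,S']$ for all $i$.

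We call the data \emph{symmetric} if $q_{ij}=q_{ji}$ and $x_i\mapsto y_i$ extends to an algebra anti-isomorphism $R\to S$. This holds for Kashiwara's algebras. For symmetric data, exchanging $x_i$ and $y_i$ defines an anti-involution $*$ of $\cB$. It exchanges $R'=\{r\mid Wr\subset\cB W\}$ and $S'=\{s\mid sV\subset V\cB\}$, and $[z,x_i]^*=[y_i,z^*]$.

Choose $U$ to be a sum of weight spaces. The construction in Proposition \ref{prop:proj} can then be carried out in weight $0$, and we fix an extremal projector $\gamma$ of weight $0$. Put $\cO(\cB')=\cO(\hB')$. Its objects are the $\cB'$-modules in which each element is killed by $S'(n)$ for all large $n$. We write $\cO^\Lambda$ for the corresponding categories of $\Lambda$-graded modules, or \emph{weight modules}. Let $L[\nu]$ and $k[\nu]$ denote $L$ and the trivial module, with $1$ placed in weight $\nu$.

Theorem \ref{thm:main} gives an equivalence
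\begin{equation}\label{eq:weight}
\cO^\Lambda(\cB)\approx\cO^\Lambda(\cZ),\qquad L[\nu]\mapsto k[\nu].
\end{equation}
Indeed, a grading of $N=\gamma M$ extends uniquely to $M$ by $M_\nu=\sum_\mu\cB_{\nu-\mu}N_\mu$. To see that the sum of these spaces is direct, let $\sum_\nu m_\nu=0$. For a weight vector $b\in\cB$, the elements $\gamma bm_\nu\in N_{\nu+|b|}$ must all vanish. So $m_\nu=0$ by (\ref{eq:faithful}).

\begin{theorem}\label{thm:diag}
Consider the following conditions.
\begin{itemize}
\item[(a)] The constants are braided central.
\item[(b)] The map $b\mapsto b^\gamma$ is an algebra isomorphism $\hB'\to\cZ$.
\item[(c)] There is an equivalence $\cO^\Lambda(\cB)\approx\cO^\Lambda(\cB')$ which sends $L[\nu]$ to $k[\nu]$ for every $\nu\in\Lambda$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies both {\rm(c)} and $\cO(\cB)\approx\cO(\cB')$. If the data are symmetric and $\operatorname{char}k=0$, the three conditions are equivalent.
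\end{theorem}

\subsection{}
We need two lemmas. The first computes the leading term of the deformation. Put $\hI_n=\prod_{l\ge n}R\ot S(l)=\hB S(n)$. This left ideal contains $\cF^n$ and all elements of degree $-n$.

\begin{lemma}\label{lem:first}
For $z\in R'_\lambda$ and $t\in S'_{-\mu}\cap S(n)$,
\[
t^\gamma z^\gamma-\chi(\lambda,\mu)z^\gamma t^\gamma\equiv\chi(\lambda,\mu)\sum_i[z,x_i]\,[y_i,t]\pmod{\hI_{n+2}}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:chi}) the left side equals
\[
\chi(\lambda,\mu)\,\gamma z(1-\gamma)t\gamma-\gamma t(1-\gamma)z\gamma .
\]
Since $\tau_1$ is non-degenerate, $R'(1)=0$ and $C(1)\subset L$. The first fact gives $\gamma\cdot x_i=0$, whence $1-\gamma\in\sum_ix_iy_i+\hI_2$. The second gives $\cF^1=\cF^2$. As $y_i\gamma$ kills $R$, we get $y_i\gamma\in\cF^2$.

We have $t\in\cF^n$, and $y_iz$ is a multiple of $zy_i$. Therefore
\[
\gamma t(1-\gamma)z\gamma\in\sum_i\gamma t\,\hB\,zy_i\gamma\subset\cF^{n+2}.
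\]
Next, $\hI_2t\gamma\subset\hI_{n+2}$ because $S(2)t\gamma$ has degree $-n-2$. Also $ty_i\gamma\in\cF^{n+2}$. Hence
\[
\gamma z(1-\gamma)t\gamma\equiv\sum_i\bigl(zx_i[y_i,t]\bigr)^\gamma\pmod{\hI_{n+2}}.
\]
The right side lies in $\cF^{n+1}$. By Lemma \ref{lem:symbol}(1) its symbol is $\sum_i(\gamma\cdot(zx_i))[y_i,t]$. Finally $\gamma\cdot(x_iz)=(\gamma\cdot x_i)z=0$, so $\gamma\cdot(zx_i)=[z,x_i]$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $\operatorname{char}k=0$. If $[R',x_j]\subset(R'^+)^2$ for all $j$, then $[R',x_j]=0$ for all $j$.
\end{lemma}

\begin{proof}
Here $\Delta$ denotes the braided coproduct of $R$. Write the components of $\Delta(r)$ in $V\ot R$ and $R\ot V$ as $\sum_ix_i\ot\partial_ir$ and $\sum_i\partial'_ir\ot x_i$. Then $\partial_ir=y_i\triangleright r$, so $R'=\bigcap_i\Ker\partial_i$. Coassociativity gives
\begin{equation}\label{eq:coass}
\Delta(R')\subset R'\ot R,\qquad(\id\ot\partial_i)\Delta=(\partial'_i\ot\id)\Delta .
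\end{equation}
Put $\omega_j(\lambda)=\chi(\lambda,\alpha_j)\chi(\alpha_j,\lambda)$. We show by induction on $n$ that every non-zero weight vector $z\in R'(n)$ satisfies, for all $j$,
\[
\text{(i) }\omega_j(|z|)=1,\quad\text{(ii) }\partial_j'z=0,\quad\text{(iii) }\Delta(z)\in R'\ot R',\quad\text{(iv) }[z,x_j]=0 .
\]
This is clear for $n\le1$. Let $n\ge2$, and let $A$ be the subalgebra generated by $R'_{<n}$. By induction $\Delta(A)\subset A\ot A$, and $ab=\chi(|a|,|b|)ba$ for weight vectors $a,b\in A$. Put $u_j=[z,x_j]$. It lies in $(R'^+)^2$ and has degree $n+1$. Since $R'(1)=0$, we have $u_j\in(A^+)^2$, and so $\Delta(u_j)\in A\ot A$.

Multiplicativity of $\Delta$ gives
\begin{align*}
\Delta(u_j)={}&\chi(|z_{(2)}|,\alpha_j)\,[z_{(1)},x_j]\ot z_{(2)}\\
&+z_{(1)}\ot\bigl(z_{(2)}x_j-\omega_j(|z_{(1)}|)\chi(|z_{(2)}|,\alpha_j)\,x_jz_{(2)}\bigr).
\end{align*}
By (\ref{eq:coass}) and the induction hypothesis, this becomes
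\begin{equation}\label{eq:Du}
\Delta(u_j)=u_j\ot1+(1-\omega_j(|z|))\,z\ot x_j+\sum_{\deg z_{(1)}<n}z_{(1)}\ot[z_{(2)},x_j].
\end{equation}
The component of bidegree $(n,1)$ vanishes, because $A(1)=0$. This proves (i).

The component of bidegree $(n-1,2)$ is $\sum_i\partial_i'z\ot[x_i,x_j]$. Its first factors have distinct weights. Suppose $\partial_i'z\ne0$. Then $[x_i,x_j]\in R'$ for all $j$. Since $\partial_i[x_i,x_j]=(1-q_{ij}q_{ji})x_j$, also for $j=i$, we get $q_{ij}q_{ji}=1$ for all $j$. Now on a monomial, $\partial_i$ and $\partial'_i$ are sums over its factorizations $r'x_ir''$, with terms $\chi(|r'|,\alpha_i)r'r''$ and $\chi(\alpha_i,|r''|)r'r''$ respectively. Hence $\partial'_iz=\chi(\alpha_i,|z|-\alpha_i)\partial_iz=0$, a contradiction. This proves (ii), and (iii) follows from (\ref{eq:coass}).

By (i), (iii) and the induction hypothesis, (\ref{eq:Du}) now says that $u_j$ is primitive. The map $\Psi(a)=a_{(1)}a_{(2)}$ is an algebra endomorphism of $A$, by the commutation rule in $A$. It acts as $2$ on $A^+/(A^+)^2$, and hence as $2^p$ on $(A^+)^p/(A^+)^{p+1}$. But $\Psi(u_j)=2u_j$ and $u_j\in(A^+)^2$. In characteristic zero this forces $u_j\in\bigcap_p(A^+)^p=0$, which is (iv).
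\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Assume (a). For $z\in R'_\lambda$ and $t\in S'_{-\mu}$, (a) and (\ref{eq:chi}) give $zb=\chi(\lambda,|b|)bz$ and $tb=\chi(|b|,\mu)bt$ for all weight vectors $b\in\cB$. By continuity $\gamma$ commutes with $\hB'$, and (b) follows from Theorem \ref{thm:main}(1). The consequences of (b) follow from Theorem \ref{thm:main}(2) and (\ref{eq:weight}).

Now let the data be symmetric and $\operatorname{char}k=0$, and suppose that (a) fails. By Lemma \ref{lem:central} there are $z\in R'_\lambda$, of degree $n>0$, and an index $i$ with $[z,x_i]\notin(R'^+)^2$. Put $t=z^*$. We disprove (c) in three steps.

\emph{Step 1: a non-trivial relation.}
The ideal $I$ is a weight submodule of the Verma module. Hence $I\ot S$ is an ideal of $\cB$, with square $I^2\ot S$. The same holds for its image $R\ot I^*$ under $*$. Let $\fM$ and $\fN$ be the closures in $\hB$ of
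\[
I\ot S+R\ot I^*\qquad\text{and}\qquad I^2\ot S+R\ot(I^*)^2 .
\]
Let $\fM_2$ be the closure of $\fM^2$. These are ideals, and $\fM\fM_2+\fM_2\fM\subset\fN$. By Proposition \ref{prop:free}, $I^2=IR'^+=U(R'^+)^2$. So $R'\cap I^2=(R'^+)^2$, and
\begin{equation}\label{eq:N}
\cB'\cap\fN=(R'^+)^2\ot S'+R'\ot(S'^+)^2 .
\end{equation}
The terms of $\sum_j[z,x_j]\ot[z,x_j]^*$ have first factors of distinct weights, and the $i$-th term is not in $\fN$. Lemma \ref{lem:first} therefore gives
\begin{equation}\label{eq:kappa}
\kappa:=t^\gamma z^\gamma-\chi(\lambda,\lambda)z^\gamma t^\gamma\notin\fN+\hI_{n+2}.
\end{equation}
We claim that, moreover,
\begin{equation}\label{eq:claim}
t^\gamma z^\gamma\notin\cZ_\lambda\cZ_{-\lambda}+\fN+\hI_{n+2}.
\end{equation}
By Theorem \ref{thm:main}(1), $\cZ_\lambda\subset(R'_\lambda)^\gamma+\fM_2$ and $\cZ_{-\lambda}\subset(S'_{-\lambda})^\gamma+\fM_2$. If (\ref{eq:claim}) failed, then $\kappa\equiv\sum_pz_p^\gamma t_p^\gamma$ modulo $\fN+\hI_{n+2}$ for some $z_p\in R'_\lambda$ and $t_p\in S'_{-\lambda}$. Comparing components in $R\ot S(n)$ gives $\sum_pz_p\ot t_p\in\fN$. By (\ref{eq:N}), $\sum_pz_p^\gamma t_p^\gamma\in\fN$. This contradicts (\ref{eq:kappa}).

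\emph{Step 2: a module over $\cZ$.}
Let $Q=\cZ/\cF^{n+2}\cZ$. As a $\Lambda$-graded space it is $R'\ot S'_{\le n+1}$. The image $\fm$ of $\cZ\cap\fM$ is a graded ideal of codimension one. By (\ref{eq:claim}) there is a linear form $\ell$ on $Q$, supported in weight $0$, with
\[
\ell(Q_\lambda Q_{-\lambda}+\fm^3)=0,\qquad\ell(t^\gamma z^\gamma)\ne0 .
\]
Put $N=Q/\{f\mid\ell(Qf)=0\}\in\cO^\Lambda(\cZ)$. Each $\mathbb Z$-homogeneous component of $Q$ is finite-dimensional, and none has degree below $-n-1$. So the degrees of $N$ lie between $-n-1$ and $n+1$, and $N$ is finite-dimensional. It is generated by $1$ and killed by $\fm^3$. The form $\ell$ is injective on its socle. Finally $N_\lambda\ne0$ and $N_{-\lambda}=0$. Thus $N$ has the following properties:
\begin{itemize}
\item it has finite length, and all its composition factors have the form $k[\nu]$;
\item its Loewy length is at most $3$, and its head and socle are both $k[0]$;
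\item $k[\lambda]$ is a composition factor, and $k[-\lambda]$ is not.
\end{itemize}

\emph{Step 3: there is no such module over $\cB'$.}
If (c) held, (\ref{eq:weight}) would give a weight module $N'$ over $\cB'$ with the same properties. Let $v$ be a generator of weight $0$, and let $\fm'$ be the augmentation ideal of $\cB'$. Then $\fm'^2v$ lies in the socle, so it has weight $0$. It follows that $N'_\lambda=R'_\lambda v$. For $z'\in R'_\lambda$ the space $\fm'z'v$ also has weight $0$. Therefore
\[
\fm'z'v=S'_{-\lambda}z'v=z'S'_{-\lambda}v=0,
\]
by (\ref{eq:chi}) and $N'_{-\lambda}=0$. So $z'v$ lies in the socle, and hence is zero. This contradicts $N'_\lambda\neq0$.
\end{proof}

\subsection{}
The obstruction can survive when the weights are forgotten.

\begin{proposition}\label{prop:counter}
Let $\operatorname{char}k=0$. There are symmetric data with $\theta=2$ for which $\cO(\cB)$ and $\cO(\cB')$ are not equivalent categories.
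\end{proposition}

\begin{proof}
Let $q_{11}=q_{12}=q_{21}=1$ and $q_{22}=-1$. This is the braiding of a super vector space with $x_1$ even and $x_2$ odd. Put $a_0=x_2$ and $a_{m+1}=[a_m,x_1]$. Define $R$ by the relations $a_3=0$ and $a_la_m+a_ma_l=0$. It is the enveloping algebra of the Lie superalgebra with basis $x_1,a_0,a_1,a_2$, and so it is a pre-Nichols algebra. Define $S$ by the reversed relations.

The elements $a_1,a_2$ are primitive of degree $>1$, so they are constants. Let $U$ be spanned by the monomials $x_1^mx_2^e$ with $m\ge0$ and $e\in\{0,1\}$. They have distinct weights, and $y_2^ey_1^m\triangleright x_1^mx_2^e=m!$. So $U\cap I=0$. The PBW theorem gives $R=U\ot\bigwedge(a_1,a_2)$, and Proposition \ref{prop:free} then shows that $R'=\bigwedge(a_1,a_2)$. By (\ref{eq:chi}), $\cB'$ is an exterior algebra on four generators. By Remark \ref{rem:special}, $\cZ$ is a local algebra of dimension $16$. The two categories are equivalent to the categories of all modules over these local algebras. An equivalence between them would make the two rings isomorphic.

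In an exterior algebra, $uv+vu$ lies in the cube of the radical whenever $u,v$ lie in the radical. In $\cZ$, take $z=a_1$ and $t=z^*$. Since $[z,x_1]=a_2\notin(R'^+)^2$, (\ref{eq:kappa}) gives $t^\gamma z^\gamma+z^\gamma t^\gamma\notin\fN$. But the radical of $\cZ$ is $\cZ\cap\fM$. It contains $z^\gamma$ and $t^\gamma$, and its cube lies in $\fN$. So the rings are not isomorphic.
\end{proof}

We do not know whether, for symmetric data in characteristic zero, braided centrality is always necessary for an equivalence of the ungraded categories.

\subsection{}
Finally, let $k$ be algebraically closed of characteristic zero. Suppose that the Nichols algebra of $V$ is finite-dimensional, with connected Dynkin diagram. Let $R,S$ be the distinguished pre-Nichols algebras of $V,W$ in the sense of Angiono \cite{An}. The braiding matrices $(q_{ij})$ and $(q_{ji}^{-1})$ have the same root system and the same Cartan roots. Let $d$ be the number of positive Cartan roots.

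We use the following facts from \cite[Proposition 21, Theorems 23 and 29]{An}; see also \cite[Section 2]{AAR}. For each positive Cartan root $\beta$, let $N_\beta$ be the order of $\chi(\beta,\beta)$. The power $x_\beta^{N_\beta}$ of the root vector commutes with every $x_i$ up to a scalar. These powers generate a braided Hopf subalgebra $A\subset R$, and their ordered monomials form a basis of $A$. The quotient $R/RA^+$ is the Nichols algebra.

\begin{corollary}\label{cor:roots}
For distinguished pre-Nichols algebras, $\cB'$ is a skew polynomial ring in the $2d$ variables $x_\beta^{N_\beta},y_\beta^{N_\beta}$. The category $\cO(\cB)$ is equivalent to the category of $\cB'$-modules on which every $y_\beta^{N_\beta}$ acts locally nilpotently. Its global dimension is $2d$.
\end{corollary}

\begin{proof}
By uniqueness, $\tau$ factors through the two Nichols algebras, on which it is non-degenerate. So $I=RA^+$. As $A$ is a subcoalgebra, $A\subset R'$. From $R=U+RA^+$ we get $R=UA$ by induction on the degree. Then $R=U\ot R'$ forces $A=R'$. By (\ref{eq:der}), a non-zero constant $z\in R'_\lambda$ with $zx_i\in kx_iz$ satisfies $[z,x_i]=0$. The same argument applies to $S$. So the constants are braided central, and Theorems \ref{thm:diag} and \ref{thm:ext} apply.
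\end{proof}

For example, let $(a_{ij})$ be an indecomposable Cartan matrix of finite type, symmetrized by coprime integers $d_i\in\{1,2,3\}$. Put $q_{ij}=q^{-d_ia_{ij}}$, where $q$ has odd order $N>1$, prime to $3$ in type $G_2$. Define $R,S$ by the quantum Serre relations, so that $\cB$ is Kashiwara's algebra at $q$. The facts above hold with $\beta$ running over all positive roots and $N_\beta=N$; see \cite[Theorems 2.6 and 5.1]{AS}. Here $\chi^N=1$, so $\cB'$ is commutative. Thus the integrable $\cB$-modules are equivalent to the quasi-coherent sheaves on affine space $\mathbb A^{2d}$ with set-theoretic support in $\mathbb A^d\times0$, where $d$ is the number of positive roots.

\end{document}
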